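\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Ical}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\per}{\mathrm{Per}}
\newcommand{\dd}{\,\mathrm d}

\title{Exact periodic stripes under a volume constraint:\\ a short proof, uniform in the density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the generalized antiferromagnetic functional in which the $1$-perimeter competes with a power law repulsion of exponent $p\geq d+2$. Daneri and Runa proved that, close to the critical coupling, its minimizers at fixed volume density $\alpha$ are periodic stripes in every box whose side is a multiple of the optimal period. We give a short, self-contained proof of this theorem. An explicit test function bounds the energy of each one-dimensional slice by a sum over its intervals, and a dilation inequality for mixed differences prevents different directions from gaining energy at the same point. The argument also gives a stronger statement: the admissible range of couplings is the same for all $\alpha\in(0,1)$.
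\end{abstract}

\section{Introduction}

Fix $d\geq1$ and $p\geq d+2$, and put $\beta=p-d-1\geq1$. Let $\tau,L>0$ and $Q_L=[0,L)^d$. On $Q_L$-periodic sets $E\subset\R^d$ of locally finite perimeter we study the energy
\begin{equation}\label{eq:F}
\begin{split}
\Fcal_{\tau,L}(E)=\frac1{L^d}\Big(&-\sum_{i=1}^d\per_{1i}(E,Q_L)\\
&+\int_{\R^d}K_\tau(\zeta)\Big[\sum_{i=1}^d|\zeta_i|\per_{1i}(E,Q_L)-\int_{Q_L}|\chi_E(x+\zeta)-\chi_E(x)|\dd x\Big]\dd\zeta\Big).
\end{split}
\end{equation}
Here $\per_{1i}(E,Q_L)=\int_{\partial E\cap Q_L}|\nu^E_i|\dd\mathcal H^{d-1}$, where $\partial E$ is the reduced boundary and $\nu^E$ its normal, so that $\sum_i\per_{1i}$ is the $1$-perimeter. The kernel is
\[
K_\tau(\zeta)=(\|\zeta\|_1+\tau^{1/\beta})^{-p},\qquad \|\zeta\|_1=\sum_{i=1}^d|\zeta_i|.
\]
The parameter $\tau$ measures how far the surface tension lies below the critical value at which the uniform states stop being optimal. Lengths are scaled so that the optimal pattern has size of order one as $\tau\to0$ (see \cite{GR19,DR19}).

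The \emph{density} of $E$ is $|E\cap Q_L|/L^d$. We call $E$ \emph{one-dimensional} if $\chi_E$ depends on a single coordinate, and we denote by $\mathcal C_{L,\alpha}$ the family of one-dimensional $Q_L$-periodic sets of locally finite perimeter and density $\alpha\in(0,1)$. Their optimal energy is
\[
\Lambda(\tau,\alpha)=\inf_{L>0}\ \inf_{E\in\mathcal C_{L,\alpha}}\Fcal_{\tau,L}(E).
\]
By \emph{periodic stripes of density $\alpha$ and period $2h$} we mean a set which agrees, up to null sets, translations and permutations of the coordinates, with
\[
E_{h,\alpha}\times\R^{d-1},\qquad E_{h,\alpha}=\bigcup_{k\in\Z}\big[2kh,(2k+2\alpha)h\big).
\]

The first statement identifies the optimal period. It contains \cite[Theorem 1.1]{DR21} and is proved again along the way.

\begin{theorem}\label{thm:1d}
There is $\hat\tau=\hat\tau(d,p)>0$ with the following property. For $0<\tau\leq\hat\tau$ and $\alpha\in(0,1)$ there is a unique $h^*_{\tau,\alpha}>0$ such that periodic stripes of density $\alpha$ and period $2h^*_{\tau,\alpha}$ have energy $\Lambda(\tau,\alpha)$, and no other set in any $\mathcal C_{L,\alpha}$ has this energy. Moreover, $\min\{\alpha,1-\alpha\}\,h^*_{\tau,\alpha}$ lies between two positive constants depending only on $d$ and $p$.
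\end{theorem}

The main result removes the restriction to one-dimensional competitors.

\begin{theorem}\label{thm:main}
There is $\bar\tau=\bar\tau(d,p)\in(0,\hat\tau]$ such that, for all $0<\tau\leq\bar\tau$, $\alpha\in(0,1)$ and $L>0$, every $Q_L$-periodic set $E$ of locally finite perimeter and density $\alpha$ satisfies
\[
\Fcal_{\tau,L}(E)\geq\Lambda(\tau,\alpha).
\]
Equality holds if and only if $E$ consists of periodic stripes of density $\alpha$ and period $2h^*_{\tau,\alpha}$. In particular, if $L=2kh^*_{\tau,\alpha}$ with $k\in\N$, these stripes are exactly the minimizers of $\Fcal_{\tau,L}$ among sets of density $\alpha$.
\end{theorem}

The last assertion is the main theorem of Daneri and Runa \cite[Theorem 1.2]{DR21}. There $\alpha$ is confined to an interval $[\bar\alpha,1-\bar\alpha]$ and $\bar\tau$ depends on $\bar\alpha$. Here one threshold serves for all densities.

\subsection{Scientific context}

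In one dimension, periodicity of minimizers for competing short and long range interactions goes back to M\"uller \cite{Mul93}; see also Chen and Oshita \cite{CO05}. Giuliani, Lebowitz and Lieb \cite{GLL09} proved it at arbitrary density for all completely monotone kernels.

In higher dimension one must also show that minimizers select a direction. Giuliani and Seiringer \cite{GS16} did so for a lattice model with $p>2d$. For the same exponents, Goldman and Runa \cite{GR19} proved convergence to stripes in the continuum as $\tau\to0$. Daneri and Runa \cite{DR19} obtained exact stripes for \eqref{eq:F} when $p\geq d+2$. Later work covers exponents slightly below $d+2$ \cite{Ker21}, boxes of arbitrary side \cite{DR25} and isotropic energies \cite{DR24}. Recently Reggiani \cite{Reg26} proved optimality of lamellae for isotropic Ohta--Kawasaki and Yukawa energies in dimensions $2\leq d\leq7$, by means of a comparison kernel.

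These higher-dimensional results concern patterns of density $1/2$. For \eqref{eq:F} with general density, the only earlier proof known to us is that of \cite{DR21}.

\subsection{General strategy}

The proof in \cite{DR21} localizes the energy on cubes of an intermediate size and classifies the cubes by their distance from stripes. It relies on a local rigidity result obtained by compactness, on a local stability result, on the theorem of \cite{GLL09}, and on estimates for $\partial_\alpha^2\Lambda$ obtained by perturbation from $\tau=0$. We use none of these. Apart from Parseval's identity, the only result we quote is the slicing formula for the perimeter.

We write the energy as the sum of the energies of the slices in the $d$ coordinate directions and of a nonnegative cross term $\Ical$. The proof then has three parts.
\begin{enumerate}[(1)]
\item The energy of a slice is at least a sum of convex functions of the lengths of its intervals, with equality for the optimal stripes (Proposition~\ref{prop:blocks}). This gives Theorem~\ref{thm:1d}.
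\item Consequently the slices in direction $e_i$ gain energy at most at the optimal rate, and only on a set $A_i$ of points which see a substantial amount of the opposite phase nearby in that direction (Lemma~\ref{lem:slice}). This bound has no error terms.
\item If the sets $A_i$ were disjoint, the lower bound would follow. Their overlaps cost at most $C\,\Ical/|\log\tau|$ (Lemma~\ref{lem:cross}), which the cross term absorbs when $\tau$ is small.
\end{enumerate}

Several ingredients come from earlier work. The splitting into slices and a cross term is due to \cite{GR19}, and the penalization of short intervals is used in \cite{GR19,DR19}. The decomposition of the kernel into exponentials and the resulting formula for the energy of stripes are in \cite{GLL09}. Our test function is suggested by the fact, used there along the lines of \cite{Mul93,CO05}, that the potential of a minimizer takes the same value at all jumps. Goldman and Merlet \cite{GM19} observed that the cross term controls mixed second differences and deduced rigidity from this. Lemma~\ref{lem:cross} is a quantitative form of their observation, with a dilation argument in the spirit of \cite{Bre02}. What we add is the interval-by-interval bound in (1) at arbitrary density, its localization (2), and the overlap argument (3).

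\section{Notation and preliminary results}

Throughout, $\eps=\tau^{1/\beta}$. We write $X\lesssim Y$ if $X\leq CY$ with $C$ depending only on $d$ and $p$, and $X\sim Y$ if $X\lesssim Y\lesssim X$. Passing to the complement preserves the energy and exchanges $\alpha$ with $1-\alpha$, so \emph{we assume from now on that $\alpha\leq1/2$}.

For a periodic function $u$ we set $\Delta_\zeta u=u(\cdot+\zeta)-u$ and $\Delta^i_s=\Delta_{se_i}$. Norms in $L^1$ and $L^2$ are taken over one periodicity cell. If $u$ is a characteristic function, then $\|\Delta_\zeta u\|_{L^1}=\|\Delta_\zeta u\|_{L^2}^2$.

By scaling, the marginals of $K_\tau$ on one coordinate and (if $d\geq2$) on two coordinates are
\begin{equation}\label{eq:marginals}
\widehat K_\tau(z)=C_1(|z|+\eps)^{-\beta-2}\qquad\text{and}\qquad C_2(|s|+|t|+\eps)^{-\beta-3},
\end{equation}
where $C_1,C_2>0$ depend only on $d$ and $p$.

Let $F\subset\R$ be $L$-periodic and of locally finite perimeter. Its boundary points cut the circle $\R/L\Z$ into $N=N(F)$ intervals, which we call \emph{blocks}. If $\chi_F$ is constant, then $N=0$ and there are no blocks. The \emph{phase} $\sigma(J)\in\{0,1\}$ of a block $J$ is the value of $\chi_F$ on it, and $J^+$ is the next block to the right. There are $N/2$ blocks of each phase. We define
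\[
\Ecal(F)=-N+\int_\R\widehat K_\tau(z)\big(N|z|-\|\Delta_z\chi_F\|_{L^2}^2\big)\dd z .
\]

Now let $E\subset\R^d$ be $Q_L$-periodic and of locally finite perimeter, and let $u=\chi_E$. For $x_i^\perp$ orthogonal to $e_i$, consider the slice $E_{x_i^\perp}=\{s\in\R:x_i^\perp+se_i\in E\}$. The slicing formula \cite[Section 3.11]{AFP00} states that almost every slice has locally finite perimeter and that
\[
\per_{1i}(E,Q_L)=\int_{[0,L)^{d-1}}N(E_{x_i^\perp})\dd x_i^\perp .
\]
Since $(1+\|\zeta\|_1)K_\tau(\zeta)$ is integrable, Fubini's theorem turns \eqref{eq:F} into
\begin{equation}\label{eq:split}
L^d\Fcal_{\tau,L}(E)=\sum_{i=1}^d\int_{[0,L)^{d-1}}\Ecal(E_{x_i^\perp})\dd x_i^\perp+\Ical(E),
\end{equation}
where
\begin{equation}\label{eq:I}
\Ical(E)=\int_{\R^d}K_\tau(\zeta)\Big[\sum_{i=1}^d\|\Delta^i_{\zeta_i}u\|_{L^1}-\|\Delta_\zeta u\|_{L^1}\Big]\dd\zeta .
\end{equation}
The bracket is nonnegative by the triangle inequality, and it vanishes for one-dimensional sets. In particular $\Fcal_{\tau,L}(F\times\R^{d-1})=\Ecal(F)/L$.

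\section{The one-dimensional problem}\label{sec:1d}

For $\lambda>0$ let $k_\lambda(z)=2\lambda^2e^{-2\lambda|z|}$, so that $\int_\R|z|k_\lambda(z)\dd z=1$. Then $\widehat K_\tau=\int k_\lambda\dd\mu(\lambda)$, where $\mu$ is the finite measure
\[
\dd\mu(\lambda)=\frac{2^{\beta+1}C_1}{\Gamma(\beta+2)}\,\lambda^{\beta-1}e^{-2\eps\lambda}\dd\lambda\qquad\text{on }(0,\infty).
\]
Therefore
\begin{equation}\label{eq:laplace}
\Ecal(F)=-N+\int\big(N-B_\lambda(F)\big)\dd\mu(\lambda),\qquad B_\lambda(F)=\int_\R k_\lambda(z)\|\Delta_z\chi_F\|_{L^2}^2\dd z .
\end{equation}

\begin{lemma}\label{lem:test}
Let $\lambda>0$ and let $\gamma_0,\gamma_1\geq0$ satisfy $\gamma_0+\gamma_1=1$. Then
\[
B_\lambda(F)\leq4\sum_J\gamma_{\sigma(J)}^2\tanh(\lambda|J|).
\]
Equality holds if $\gamma_{\sigma(J)}\tanh(\lambda|J|)$ has the same value for all blocks $J$.
\end{lemma}

\begin{proof}
We may assume $N>0$. With $v=\chi_F$ we have
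\begin{equation}\label{eq:variational}
B_\lambda(F)=\min_{w\in H^1(\R/L\Z)}\int_0^L\Big(4\lambda(v-w)^2+\frac{(w')^2}{\lambda}\Big)\dd x .
\end{equation}
Indeed, by Parseval's identity both sides are quadratic forms in $v$ with the same Fourier multiplier:
\[
\int_\R k_\lambda(z)(2-2\cos\xi z)\dd z=\frac{4\lambda\xi^2}{4\lambda^2+\xi^2}=\min_{y}\Big(4\lambda|1-y|^2+\frac{\xi^2|y|^2}{\lambda}\Big).
\]
On a block $J$ with midpoint $x_J$, let $c_J(x)=\cosh(2\lambda(x-x_J))/\cosh(\lambda|J|)$ and
\[
w=\gamma_0c_J\quad\text{if }\sigma(J)=0,\qquad w=1-\gamma_1c_J\quad\text{if }\sigma(J)=1.
\]
This function equals $\gamma_0$ at every boundary point, so it is admissible. Since $c_J''=4\lambda^2c_J$, the contribution of $J$ to the integral in \eqref{eq:variational} is
\[
\frac{\gamma_{\sigma(J)}^2}{\lambda}\int_J(c_Jc_J')'\dd x=4\gamma_{\sigma(J)}^2\tanh(\lambda|J|).
\]
This proves the inequality.

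Inside each block, $w$ solves the Euler--Lagrange equation $w''=4\lambda^2(w-v)$. At a boundary point its one-sided derivatives have the same sign, and the one taken from $J$ has modulus $2\lambda\gamma_{\sigma(J)}\tanh(\lambda|J|)$. If these moduli agree, then $w$ is $C^1$ and solves the equation on the whole circle. By convexity it is then the minimizer in \eqref{eq:variational}.
\end{proof}

Given $h>0$, let $a_1=2\alpha h$ and $a_0=2(1-\alpha)h\geq a_1$ be the lengths of the blocks of $E_{h,\alpha}$. Define
\[
H(\lambda)=\frac1{\coth\lambda a_0+\coth\lambda a_1},\qquad\gamma_\sigma(\lambda)=H(\lambda)\coth\lambda a_\sigma\quad(\sigma=0,1).
\]
Then $\gamma_0+\gamma_1=1$ and $\gamma_\sigma\tanh\lambda a_\sigma=H$, so that $\sum_\sigma\gamma_\sigma^2\tanh\lambda a_\sigma=H$. By \eqref{eq:laplace} and the equality case of Lemma~\ref{lem:test}, the energy of one period of $E_{h,\alpha}$ is
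\[
e(a_0,a_1)=-2+\int(2-4H)\dd\mu .
\]
We set
\begin{equation}\label{eq:m}
m_\sigma=-\frac{\partial e}{\partial a_\sigma}=4\int\frac{\lambda H^2}{\sinh^2\lambda a_\sigma}\dd\mu=4\int\frac{\lambda\gamma_\sigma^2}{\cosh^2\lambda a_\sigma}\dd\mu>0.
\end{equation}
Since $1\leq\coth\lambda a_0\leq\coth\lambda a_1$, we also have
\begin{equation}\label{eq:H}
\tfrac12\tanh\lambda a_1\leq H(\lambda)\leq\tfrac12(1-e^{-2\lambda a_1})\leq\lambda a_1 .
\end{equation}
Finally, let $b=\big(2C_1/(\beta(\beta+1))\big)^{1/\beta}$ and $\hat\tau=(b/2)^\beta$. Thus $\tau\leq\hat\tau$ means $\eps\leq b/2$.

\begin{lemma}\label{lem:period}
If $\tau\leq\hat\tau$, the function $h\mapsto e(a_0,a_1)/(2h)$ attains its minimum on $(0,\infty)$. At every minimum point,
\begin{equation}\label{eq:optimal}
b/2\leq a_1\leq8b\qquad\text{and}\qquad e(a_0,a_1)=-m_0a_0-m_1a_1 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:H}, $2e^{-2\lambda a_1}\leq2-4H\leq4e^{-2\lambda a_1}$. Since $\int e^{-2\lambda a_1}\dd\mu=b^\beta(a_1+\eps)^{-\beta}$, we get
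\[
-2+2\Big(\frac b{a_1+\eps}\Big)^\beta\leq e(a_0,a_1)\leq-2+4\Big(\frac b{a_1+\eps}\Big)^\beta .
\]
The function to be minimized is $\alpha e/a_1$. The quotient $e/a_1$ is at most $-1/(4b)$ for $a_1=4b$, nonnegative for $a_1\leq b/2$, and larger than $-1/(4b)$ for $a_1\geq8b$. Hence the minimum is attained, and only where $b/2\leq a_1\leq8b$. The second relation in \eqref{eq:optimal} says that the derivative in $h$ vanishes.
\end{proof}

From now on $\tau\leq\hat\tau$, and $a_\sigma,H,\gamma_\sigma,m_\sigma$ refer to one fixed minimum point $h$. For $\ell>0$ and $\sigma\in\{0,1\}$ define
\begin{equation}\label{eq:f}
f_\sigma(\ell)=-m_\sigma a_\sigma+4\int\gamma_\sigma^2\,\big(\tanh\lambda a_\sigma-\tanh\lambda\ell\big)\dd\mu .
\end{equation}

\begin{proposition}\label{prop:blocks}
Every $L$-periodic set $F\subset\R$ of locally finite perimeter, of any density, satisfies
\begin{equation}\label{eq:blocks}
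\Ecal(F)\geq\sum_Jf_{\sigma(J)}(|J|).
\end{equation}
Moreover $f_\sigma(\ell)\geq-m_\sigma\ell$, with equality only for $\ell=a_\sigma$.
\end{proposition}

\begin{proof}
Insert Lemma~\ref{lem:test}, with the weights $\gamma_\sigma(\lambda)$, into \eqref{eq:laplace}. There are $N/2$ blocks of each phase, so $\sum_J\gamma_{\sigma(J)}^2\tanh\lambda a_{\sigma(J)}=NH/2$. Adding and subtracting this quantity gives
\[
\Ecal(F)\geq\frac N2\,e(a_0,a_1)+4\sum_J\int\gamma_{\sigma(J)}^2\big(\tanh\lambda a_{\sigma(J)}-\tanh\lambda|J|\big)\dd\mu .
\]
By \eqref{eq:optimal} the first term equals $-\sum_Jm_{\sigma(J)}a_{\sigma(J)}$, and \eqref{eq:blocks} follows.

The function $f_\sigma$ is strictly convex, because $\tanh$ is strictly concave on $(0,\infty)$. We have $f_\sigma(a_\sigma)=-m_\sigma a_\sigma$ and, by \eqref{eq:m}, $f_\sigma'(a_\sigma)=-m_\sigma$. So $\ell\mapsto-m_\sigma\ell$ is its tangent line at $a_\sigma$.
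\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1d}]
If $F$ has density $\alpha$, Proposition~\ref{prop:blocks} and \eqref{eq:optimal} give
\[
\frac{\Ecal(F)}L\geq-(1-\alpha)m_0-\alpha m_1=\frac{e(a_0,a_1)}{2h}.
\]
Equality holds for $E_{h,\alpha}$. Conversely, equality forces $|J|=a_{\sigma(J)}$ for all blocks, so that $F$ is a translate of $E_{h,\alpha}$. Hence $h^*_{\tau,\alpha}=h$ is the only optimal half-period, and
\begin{equation}\label{eq:Lambda}
\Lambda(\tau,\alpha)=-(1-\alpha)m_0-\alpha m_1 .
\end{equation}
The bounds on $\alpha h^*_{\tau,\alpha}=a_1/2$ are in \eqref{eq:optimal}.
\end{proof}

\section{Preliminary lemmas}

We first show that a long block can gain only a bounded amount of energy, and that a short block is expensive.

\begin{lemma}\label{lem:f}
There are $\Theta,M\geq1$ and $\eta\in(0,1)$, depending only on $d$ and $p$, such that the following holds for $\eps\leq\eta$ and $\sigma\in\{0,1\}$, with $R_\sigma=\Theta a_\sigma$:
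\begin{enumerate}[(i)]
\item $R_\sigma\geq1$ and $m_\sigma R_\sigma^4\leq M$;
\item $f_\sigma(\ell)\geq-m_\sigma\min\{\ell,R_\sigma\}\geq-M$ for all $\ell>0$;
\item $f_\sigma(\ell)\geq M$ for $0<\ell\leq\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $a_1\sim1$ and $\eps\leq a_1\leq a_\sigma$. For $k\in\{0,1\}$ we have
\begin{equation}\label{eq:moments}
\int\frac{\lambda^kH^2}{\sinh^2\lambda a_\sigma}\dd\mu\sim a_\sigma^{-\beta-2-k}.
\end{equation}
For the upper bound, use $H\lesssim\lambda$ from \eqref{eq:H} and $\dd\mu\lesssim\lambda^{\beta-1}\dd\lambda$, and substitute $y=\lambda a_\sigma$. For the lower bound, integrate only over $\lambda\leq1/a_\sigma$. There $H\gtrsim\lambda$, $\sinh\lambda a_\sigma\lesssim\lambda a_\sigma$ and $\dd\mu\gtrsim\lambda^{\beta-1}\dd\lambda$.

The case $k=1$ gives $m_\sigma\sim a_\sigma^{-\beta-3}$. Next,
\[
\gamma_\sigma^2(\tanh\lambda\ell-\tanh\lambda a_\sigma)\leq\gamma_\sigma^2(1-\tanh^2\lambda a_\sigma)=\frac{H^2}{\sinh^2\lambda a_\sigma},
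\]
so the case $k=0$ gives $f_\sigma(\ell)\geq-\Theta m_\sigma a_\sigma$ for some $\Theta=\Theta(d,p)\geq\max\{1,2/b\}$. Then $R_\sigma\geq1$, and $m_\sigma R_\sigma^4\lesssim a_\sigma^{1-\beta}\lesssim1$ because $\beta\geq1$. This fixes $M$ and proves (i). Together with $f_\sigma(\ell)\geq-m_\sigma\ell$, it also proves (ii).

For (iii), let $\eta<\min\{1,b/4\}$ and $\ell,\eps\leq\eta$. The integrand in \eqref{eq:f} is then nonnegative. For $2/b\leq\lambda\leq1/(2\eta)$ we have
\[
\gamma_\sigma\geq H\geq\tfrac12\tanh1,\qquad\tanh\lambda a_\sigma-\tanh\lambda\ell\geq\tanh1-\tanh\tfrac12,\qquad e^{-2\eps\lambda}\geq e^{-1}.
\]
Hence $f_\sigma(\ell)\geq-M+c\big((2\eta)^{-\beta}-(2/b)^\beta\big)$ with $c=c(d,p)>0$. It remains to take $\eta$ small.
\end{proof}

This allows us to locate the points of a slice where energy can be gained.

\begin{lemma}\label{lem:slice}
Let $\eps\leq\eta$, let $F\subset\R$ be $L$-periodic and of locally finite perimeter, and let $v=\chi_F$. Then
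\[
\Ecal(F)\geq-\int_{A(F)}m_{v(x)}\dd x,\qquad\text{where}\quad A(F)=\Big\{x\in\R/L\Z:\ \int_0^{2R_{v(x)}}|\Delta_sv(x)|\dd s\geq\eta\Big\}.
\]
\end{lemma}

\begin{proof}
If there are no blocks, both sides vanish. Otherwise, set $\delta_J=M$ if $|J|<\eta$ and $\delta_J=0$ if $|J|\geq\eta$. We claim that every block $J$, with phase $\sigma$, satisfies
\begin{equation}\label{eq:telescope}
f_\sigma(|J|)\geq-m_\sigma|A(F)\cap J|+\delta_J-\delta_{J^+}.
\end{equation}
If $|J|<\eta$, this follows from Lemma~\ref{lem:f}(iii). If $|J|\geq\eta>|J^+|$, it follows from $f_\sigma\geq-M$.

Suppose finally that $|J|,|J^+|\geq\eta$, and let $x\in J$ be within distance $R_\sigma$ of the right endpoint of $J$. Since $\eta\leq R_\sigma$, the interval $(x,x+2R_\sigma)$ contains a piece of $J^+$ of length $\eta$, so $x\in A(F)$. Thus $|A(F)\cap J|\geq\min\{|J|,R_\sigma\}$, and \eqref{eq:telescope} follows from Lemma~\ref{lem:f}(ii).

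Now sum \eqref{eq:telescope} over the blocks. The terms $\delta_J$ cancel, and \eqref{eq:blocks} concludes the proof.
\end{proof}

The last lemma is independent of the previous ones. It says that simultaneous oscillation in two directions is charged by $\Ical$ at every scale between $\eps$ and $1$.

\begin{lemma}\label{lem:cross}
Let $d\geq2$ and $\eps<1$, let $E\subset\R^d$ be $Q_L$-periodic, and let $u=\chi_E$. There is $C_3=C_3(d,p)>0$ such that, for $i\neq j$ and $R\geq1$,
\begin{equation}\label{eq:cross}
\int_0^R\!\!\int_0^R\!\!\int_{Q_L}|\Delta^i_su|\,|\Delta^j_tu|\dd x\dd s\dd t\leq\frac{C_3R^4}{\log(1/\eps)}\,\Ical(E).
\end{equation}
Moreover, if $\Ical(E)=0$, then $E$ is one-dimensional.
\end{lemma}

\begin{proof}
Put $D(s,t)=\|\Delta^i_s\Delta^j_tu\|_{L^1}$ and $G(r)=\int_0^r\!\int_0^rD(s,t)\dd s\dd t$. We have the pointwise bound
\begin{equation}\label{eq:corner}
|\Delta^i_su|\,|\Delta^j_tu|\leq|\Delta^i_s\Delta^j_tu| .
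\end{equation}
Indeed, if the left side is nonzero at $x$, then $u(x+se_i)=u(x+te_j)\neq u(x)$, and the right side equals $1$ or $2$. It is therefore enough to estimate $G(R)$.

\emph{The cross term controls $D$.} By the triangle inequality in the remaining $d-2$ directions, the bracket in \eqref{eq:I} is at least
\[
S(\zeta_i,\zeta_j),\qquad\text{where}\quad S(s,t)=\|\Delta^i_su\|_{L^2}^2+\|\Delta^j_tu\|_{L^2}^2-\|\Delta_{se_i+te_j}u\|_{L^2}^2\geq0.
\]
Parseval's identity and the formula $2\cos\theta\cos\varphi=\cos(\theta+\varphi)+\cos(\theta-\varphi)$ give
\[
S(s,t)+S(s,-t)=\|\Delta^i_s\Delta^j_tu\|_{L^2}^2\geq D(s,t),
\]
where the inequality holds because $\Delta^i_s\Delta^j_tu$ is integer valued. For $s,t>0$ we have $(s+t+\eps)^{-\beta-3}\sim\int_{\max\{s,t,\eps\}}^\infty r^{-\beta-4}\dd r$. Hence, by \eqref{eq:marginals},
\begin{equation}\label{eq:scales}
\Ical(E)\gtrsim\int_0^\infty\!\!\int_0^\infty\frac{D(s,t)}{(s+t+\eps)^{\beta+3}}\dd s\dd t\gtrsim\int_\eps^\infty r^{-\beta-4}G(r)\dd r .
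\end{equation}

\emph{Small scales control large ones.} For $n\in\N$, the operator $\Delta^i_{ns}$ is a sum of $n$ translates of $\Delta^i_s$. Thus $D(ns,nt)\leq n^2D(s,t)$, and so $G(nr)\leq n^4G(r)$. For $r\leq R$, the choice $n=\lceil R/r\rceil\leq2R/r$ gives $G(R)\leq16(R/r)^4G(r)$. Inserting this in \eqref{eq:scales} and using $\beta\geq1$, we obtain
\[
\Ical(E)\gtrsim\frac{G(R)}{R^4}\int_\eps^1r^{-\beta}\dd r\geq\frac{G(R)}{R^4}\log(1/\eps),
\]
which proves \eqref{eq:cross}.

\emph{The case $\Ical(E)=0$.} By \eqref{eq:scales} and the continuity of $D$, we have $\Delta^i_s\Delta^j_tu=0$ for all $s,t>0$ and all $i\neq j$. So each function $\Delta^i_su$ depends only on $x_i$. For $i\neq j$, the mean of $|\Delta^i_su|\,|\Delta^j_tu|$ over $Q_L$ is then the product of the two means, and it vanishes by \eqref{eq:corner}. If $u$ is not constant, choose $i$ and $s>0$ with $\Delta^i_su\neq0$. Then $\Delta^j_tu=0$ for all $j\neq i$ and $t>0$, so $u$ depends only on $x_i$.
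\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

For $d=1$ the statement is contained in Theorem~\ref{thm:1d}, so let $d\geq2$.

\subsection{Setting the parameters}

With $b$ from Section~\ref{sec:1d}, $M$ and $\eta$ from Lemma~\ref{lem:f}, and $C_3$ from Lemma~\ref{lem:cross}, define $\bar\tau$ by
\begin{equation}\label{eq:taubar}
\bar\tau^{1/\beta}=\min\big\{b/2,\ \eta,\ \exp(-32d^2C_3M\eta^{-2})\big\}.
\end{equation}
This number depends only on $d$ and $p$. Let $0<\tau\leq\bar\tau$, let $E$ be as in the theorem, and put $u=\chi_E$. For $i=1,\dots,d$ set
\[
A_i=\Big\{x\in Q_L:\ \int_0^{2R_{u(x)}}|\Delta^i_su(x)|\dd s\geq\eta\Big\}.
\]
The slices of $A_i$ in direction $e_i$ are the sets $A(E_{x_i^\perp})$ of Lemma~\ref{lem:slice}.

\subsection{The lower bound and the equality case}

\textbf{Step 1.} Apply Lemma~\ref{lem:slice} to almost every slice in \eqref{eq:split}. Since $n\leq1+\binom n2$ for all integers $n\geq0$, we have $\sum_i\chi_{A_i}\leq1+\sum_{i<j}\chi_{A_i\cap A_j}$. By the volume constraint and \eqref{eq:Lambda}, $-\int_{Q_L}m_{u(x)}\dd x=L^d\Lambda(\tau,\alpha)$. Therefore
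\begin{equation}\label{eq:step1}
\begin{split}
L^d\Fcal_{\tau,L}(E)&\geq-\sum_{i=1}^d\int_{A_i}m_{u(x)}\dd x+\Ical(E)\\
&\geq L^d\Lambda(\tau,\alpha)-\sum_{i<j}\int_{A_i\cap A_j}m_{u(x)}\dd x+\Ical(E).
\end{split}
\end{equation}

\textbf{Step 2.} Let $i\neq j$. At a point $x\in A_i\cap A_j$ with $u(x)=\sigma$ we have
\[
\int_0^{2R_\sigma}\!\!\int_0^{2R_\sigma}|\Delta^i_su(x)|\,|\Delta^j_tu(x)|\dd s\dd t\geq\eta^2 .
\]
Integrating in $x$, and using \eqref{eq:cross} with $R=2R_\sigma$ and then Lemma~\ref{lem:f}(i), we find
\[
\int_{A_i\cap A_j}m_{u(x)}\dd x\leq\sum_{\sigma=0,1}\frac{m_\sigma}{\eta^2}\,\frac{C_3(2R_\sigma)^4}{\log(1/\eps)}\,\Ical(E)\leq\frac{32C_3M}{\eta^2\log(1/\eps)}\,\Ical(E)\leq\frac{\Ical(E)}{d^2}.
\]
The last inequality is the choice \eqref{eq:taubar}. There are fewer than $d^2/2$ pairs $i<j$, so \eqref{eq:step1} yields
\begin{equation}\label{eq:final}
\Fcal_{\tau,L}(E)\geq\Lambda(\tau,\alpha)+\frac{\Ical(E)}{2L^d}\geq\Lambda(\tau,\alpha).
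\end{equation}

\textbf{Step 3.} If $\Fcal_{\tau,L}(E)=\Lambda(\tau,\alpha)$, then $\Ical(E)=0$ by \eqref{eq:final}, and $E$ is one-dimensional by Lemma~\ref{lem:cross}. By Theorem~\ref{thm:1d}, $E$ then consists of periodic stripes of density $\alpha$ and period $2h^*_{\tau,\alpha}$. Conversely, these stripes have energy $\Lambda(\tau,\alpha)$. When $L=2kh^*_{\tau,\alpha}$ they are $Q_L$-periodic, so they are precisely the minimizers. \qed

\end{document}
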